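\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{float,enumitem}
\floatstyle{ruled}
\newfloat{algorithm}{tbp}{loa}
\floatname{algorithm}{Algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\phib}{\overline\Phi}
\newcommand{\eps}{\varepsilon}

\title{Coloring 3-colorable graphs with $O(n^{4/23})$ colors\\
via one extreme vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a 3-colorable graph on $n$ vertices can be
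colored with $O(n^{4/23})$ colors in randomized polynomial time. This
theorem is due to Anand~\cite{Anand} and has since been strengthened by
Deguchi, Kawarabayashi, Yoneda, and Yoneda~\cite{DKYY}. Our proof quotes
only Ehrhard's inequality and the ellipsoid method.

Both earlier proofs push a Gaussian cover outward from a root, one
neighborhood at a time, and both hand dense graphs to the algorithm of
Kawarabayashi, Thorup, and Yoneda~\cite{KTY}. We need neither step. For
sparse graphs, we look at the vertex whose Gaussian projection is largest
in absolute value. One application of Ehrhard's inequality at that vertex
gives $n^{1/12+\eps}d^{1/8}$ colors for maximum degree $d$. For dense
graphs, a four-round counting argument is enough.
\end{abstract}

\noindent{\small\textbf{AI disclosure.} This paper was written by Claude,
an AI model. No proof relies on machine computation.}

\section{Introduction}

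How well can an efficient algorithm color a graph if it is told that three
colors suffice, but not where they go? The best known answers are small
powers of the number $n$ of vertices. The exponent fell quickly in 2026,
and the arguments behind the new bounds are long. This paper shows that one
of these bounds has a proof of a few pages.

The leading algorithms split the problem by degree. Dense graphs are treated
combinatorially. Sparse graphs are treated as in Karger, Motwani, and
Sudan~\cite{KMS}: one assigns unit vectors $v_j$ to the vertices, with inner
product $-1/2$ across edges, and keeps the vertices whose projection on a
Gaussian vector $g$ exceeds a threshold. The recent analyses assume that
this rounding fails. They then construct, in successive neighborhoods of a
root, families of vectors with ever larger Gaussian maxima, until a maximum
is too large for a family of $n$ vectors.

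We go directly to the place where that process would have to stop. Some
vertex $j$ satisfies $-\ip{g}{v_j}=\max_i|\ip{g}{v_i}|$ with probability at
least $1/(2n)$. When this happens, no neighbor of $j$ projects above
$-\ip{g}{v_j}$. So we get, at no cost, a lower bound on the probability that
the largest projection among the neighbors of $j$ is unusually small. A
union bound controls the probability that it is unusually large. Ehrhard's
inequality interpolates between the two, and shows that the rounding
isolates $j$ with probability about
\[
 n^{-1/12}d^{-1/8},
\]
where $d$ is the maximum degree. One such vertex in each induced subgraph is
all that a greedy coloring needs.

This bound lets us treat average degrees up to $n^{13/18}$ as sparse. Above
that, a weak dense algorithm will do, and we prove one from scratch.
Together the two parts give the exponent $25/144+\eps$ for every fixed
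$\eps>0$. Since $25/144=4/23-1/3312$, we obtain the main theorem
of~\cite{Anand}.

\begin{theorem}\label{thm:main}
There is a randomized polynomial-time algorithm that, given a 3-colorable
graph on $n$ vertices, outputs a proper coloring with $O(n^{4/23})$ colors
with probability at least $1-n^{-10}$.
\end{theorem}

\subsection{Related work}

\textbf{Combinatorial and semidefinite algorithms.}
The first bounds were $O(\sqrt n)$ colors by Wigderson~\cite{Wigderson} and
$\widetilde O(n^{3/8})$ by Blum~\cite{Blum}. Semidefinite rounding entered
with~\cite{KMS}, and Blum and Karger~\cite{BK} showed how to combine it with
Blum's algorithm. Arora, Chlamt\'a\v c, and Charikar~\cite{ACC} introduced
Gaussian covers, which Chlamt\'a\v c~\cite{Chl} and Bansal, Huang, and
Lee~\cite{BHL} developed further. For minimum degree $\Delta$, the cost of
progress fell from Blum's $\widetilde O((n/\Delta)^{3/5})$, through the work
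of Kawarabayashi and Thorup~\cite{KT12,KT17}, to $n^{o(1)}\sqrt{n/\Delta}$
for $\Delta>\sqrt n$~\cite{KTY}.

\textbf{Hardness.}
Finding a 5-coloring of a 3-colorable graph is NP-hard~\cite{BKO}. A recent
preprint~\cite{OpenAI} extends this to every constant number of colors.

\textbf{Cover recursions.}
Makarychev and Makarychev~\cite{MM} and Narang and Tang~\cite{NT} reached
the exponents $0.17794$ and about $0.17506$ by composing covers with the
help of Ehrhard's inequality. Anand~\cite{Anand} reached $4/23$ with a
three-round sum-of-squares relaxation, a recursion of depth $404$, and a
computer verification. All three invoke~\cite{KTY}.

\textbf{The closest work.}
Deguchi, Kawarabayashi, Yoneda, and Yoneda~\cite{DKYY} obtain
$O(n^{0.1537})$ colors. Their intermediate bound $n^{1/6+o(1)}$ uses only
the basic relaxation, and gives the simplest earlier proof of
Theorem~\ref{thm:main} that we know of. (They also report a preprint
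claiming the exponent $0.1653$, which we have not seen.) That proof selects
local maxima of the Gaussian projection, and deletes frequently selected
vertices to form nearly $\log n$ nested cores. It then lifts a cover
orthogonal to a root from core to core, and finishes with~\cite{KTY}.

Our rounding is a variant of theirs: we also avoid a fixed threshold, and we
also delete vertices that are easy to select. The bound in our
Proposition~\ref{prop:sparse} is not new either. For $d=n^\beta$ with
$\beta>1/3$ they get the exponent $\beta/(2+3\beta)$, and our
$1/12+\beta/8$ is its tangent at $\beta=2/3$. Our contribution is the proof.
Lemmas~\ref{lem:max} and~\ref{lem:extreme} take the place of the root, the
cores, the covers, and the lifting.

\textbf{Gaussian convexity and dense progress.}
Combining Ehrhard's inequality with a union bound over a neighborhood is an
idea of~\cite{NT,MM}, also used in~\cite{DKYY}. Paouris and
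Valettas~\cite{PV} had earlier applied the inequality to lower tails of
convex functions. On the dense side, the notion of progress,
Lemma~\ref{lem:test}, and the outer loop of the algorithm are due to
Blum~\cite{Blum}. Lemma~\ref{lem:force} is a special case of a deduction
in~\cite{KT12}, which builds on~\cite{Blum}, and the idea of recursing on a
shrinking second neighborhood also comes from~\cite{KT12}. Our counting
argument, Lemma~\ref{lem:count}, gives a weaker exponent than these papers.
In return it needs no vertex-cover approximation, degree bucketing, or
sparse cuts.

\paragraph{Notation.}
The input has $n$ vertices, and $n$ keeps this value throughout. Every graph
below has at most $n$ vertices. We assume that $n$ exceeds a suitable
constant, since smaller inputs can be 3-colored by brute force. We write
$N(v)$ for the set of neighbors of $v$, and $N(X)=\bigcup_{v\in X}N(v)$,
with a subscript when the graph is in doubt. The vector $g$ is standard
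Gaussian, $\Phi$ is the standard normal distribution function, and
$\phib=1-\Phi$. Logarithms are natural.

\section{Technical Background}

\subsection{Vector colorings}

We ask for inner products slightly above $-1/2$, so that the semidefinite
program of~\cite{KMS} can be solved exactly. Put $\rho=1/2-1/n$.

\begin{lemma}\label{lem:sdp}
For a 3-colorable graph $H$, one can compute in polynomial time the Gram
matrix of unit vectors $(v_j)_{j\in V(H)}$ with $\ip{v_i}{v_j}=-\rho$ on
every edge $ij$.
\end{lemma}
\begin{proof}
We seek a positive semidefinite matrix with unit diagonal and entries
$-\rho$ on edges. Send the color classes of a 3-coloring to three unit
vectors at mutual angle $2\pi/3$, and let $A$ be the resulting Gram matrix.
Then $2\rho A+(1-2\rho)I$ is feasible, and its eigenvalues are at least
$2/n$. In the coordinates given by the $m$ non-adjacent pairs, the feasible
set is therefore a convex subset of $[-1,1]^m$ containing a ball of radius
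$1/n$. Gaussian elimination gives a separation oracle. The ellipsoid
method~\cite{GLS} finds a rational point of such a set in polynomial time.
\end{proof}

\subsection{Gaussian convexity and tails}

\begin{lemma}[Ehrhard~\cite{Ehrhard}]\label{lem:ehrhard}
Let $A$ and $B$ be closed convex sets with $\Pr[g\in A]\ge\Phi(a)$ and
$\Pr[g\in B]\ge\Phi(b)$, where $a,b\in\R$. Then
$\Pr[g\in\frac12(A+B)]\ge\Phi(\frac{a+b}2)$.
\end{lemma}

We also use two elementary estimates. For $0\le a\le b$,
\begin{equation}\label{eq:tails}
 \phib(b)\le e^{(a^2-b^2)/2}\,\phib(a),
 \qquad
 \phib(a)\ge(2\pi)^{-1/2}e^{-(a+1)^2/2}.
\end{equation}
The first holds because
$e^{a^2/2}\phib(a)=(2\pi)^{-1/2}\int_0^\infty e^{-as-s^2/2}\,ds$ decreases
in $a$. For the second, integrate the density over $[a,a+1]$.

\subsection{Progress and parameters}

\begin{definition}[Progress~\cite{Blum}]\label{def:progress}
To make \emph{$K$-progress} on a 3-colorable graph $H$ is to find either
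\begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]
\item a nonempty independent set $I$ with $|I\cup N(I)|\le K|I|$, or
\item two distinct vertices that share a color in each 3-coloring of $H$.
\end{enumerate}
\end{definition}

Fix $0<\eps\le10^{-4}$, so that $25/144+\eps<4/23$, and set
\begin{equation}\label{eq:parameters}
 \Delta=\lceil n^{13/18}\rceil,\qquad
 \lambda=3n^{5/72},\qquad
 \Psi=\frac{\Delta}{1024\lambda},\qquad
 k=\sqrt{n/\Psi}=O(n^{25/144}).
\end{equation}
These choices satisfy
\begin{equation}\label{eq:scales}
 n/\lambda^4\le\Delta/81,
 \qquad
 \Delta/\lambda^{10}\ge3^{-10}n^{1/36}\ge2.
\end{equation}

\begin{lemma}[Blum~\cite{Blum}]\label{lem:test}
Given a set $X$ of at least $\Psi$ vertices of a 3-colorable graph $H$, one
can in polynomial time either make $2k$-progress or certify that $X$ is not
monochromatic in any 3-coloring of $H$.
\end{lemma}
\begin{proof}
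If $X$ is monochromatic in some 3-coloring, then $X$ is independent and
$N(X)$ induces a bipartite graph. If either property fails, we have the
certificate. Suppose both hold. If $|N(X)|\le k|X|$, take $I=X$. Otherwise
$|N(X)|>k\Psi=n/k$, so the larger side $I$ of a bipartition of $N(X)$
satisfies $2k|I|\ge n$.
\end{proof}

\section{Gaussian maxima and progress}

The following lemma is the only analytic step of the proof.

\begin{lemma}\label{lem:max}
Let $F(g)=\max_{1\le i\le m}\ip{g}{w_i}$, where $1\le m\le d$ and
$\|w_i\|^2\le3/4$. Let $\xi$ be a standard normal variable independent of
$F$, and suppose that $\Pr[F\le\xi/2]\ge1/(2n)$. Then there are $u,z\ge0$
with
\[
 \Pr[F\le3u/2]\ge\phib(z)
 \qquad\text{and}\qquad
 u^2+z^2\le\tfrac16\log(3n)+\tfrac14\log d.
\]
\end{lemma}
\begin{proof}
For $a\in\R$, let $h(a)=\min\{c:\Pr[F\le c]\ge\Phi(a)\}$. The function $h$
is nondecreasing, and $h(Y)$ has the law of $F$ when $Y$ is standard normal.
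Since $F$ is convex, $F\le\frac12(h(a)+h(b))$ at the midpoint of any point
of $\{F\le h(a)\}$ and any point of $\{F\le h(b)\}$.
Lemma~\ref{lem:ehrhard}, applied to these two convex sets, gives
\begin{equation}\label{eq:midpoint}
 h\Bigl(\frac{a+b}2\Bigr)\le\frac{h(a)+h(b)}2.
\end{equation}
We bound $h$ at one point on each side of zero.

\emph{The lower tail.} Take $Y$ independent of $\xi$. The event
$h(Y)\le\xi/2$ has probability at least $1/(2n)$, whereas
$\Pr[\xi^2+Y^2>2\log(3n)]=1/(3n)$. So some point $(x_0,y_0)$ with
$x_0^2+y_0^2\le2\log(3n)$ satisfies $h(y_0)\le x_0/2$. With $x=|x_0|$ and
$y=|y_0|$, monotonicity gives
\[
 h(-y)\le x/2,\qquad x^2+y^2\le2\log(3n).
\]

\emph{The upper tail.} For $a\ge0$, a union bound and \eqref{eq:tails} give
\[
 \Pr\Bigl[F>\tfrac{\sqrt3}2\sqrt{a^2+2\log d}\Bigr]
 \le d\,\phib\Bigl(\sqrt{a^2+2\log d}\Bigr)\le\phib(a).
\]
Taking $a=2y/3$ shows that $h(2y/3)\le R$, where
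$R=(\frac13y^2+\frac32\log d)^{1/2}$.

\emph{The midpoint.} Put $z=y/6$ and $u=(x+2R)/6$. The midpoint of $-y$ and
$2y/3$ is $-z$, so \eqref{eq:midpoint} gives $h(-z)\le x/4+R/2=3u/2$. Hence
$\Pr[F\le3u/2]\ge\phib(z)$. Finally, by Cauchy--Schwarz,
\[
 36(u^2+z^2)=(x+2R)^2+y^2\le3(x^2+2R^2)+y^2=3(x^2+y^2)+9\log d,
\]
which is at most $6\log(3n)+9\log d$.
\end{proof}

\subsection{The extreme vertex}

Let $H$ be a 3-colorable graph of maximum degree at most $d$, where
$1\le d\le n$, with vectors $(v_j)$ from Lemma~\ref{lem:sdp}. Choose $t$
uniformly from $\{1,\dots,\lceil\log n\rceil\}$, independently of $g$, and
put
\begin{equation}\label{eq:S}
 S=\{j\in V(H):\ip{g}{v_j}\ge t\}.
\end{equation}

\begin{lemma}\label{lem:extreme}
Every nonempty $W\subseteq V(H)$ contains a vertex $j$ such that
\[
 \Pr[\,j\in S\text{ and }N(j)\cap W\cap S=\varnothing\,]
 \ge p:=n^{-1/12}d^{-1/8}e^{-C\sqrt{\log n}},
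\]
where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
For $j\in W$, let $E_j$ be the event that $-\ip{g}{v_j}\ge|\ip{g}{v_i}|$ for
all $i\in W$. For every $g$, either $g$ or $-g$ lies in some $E_j$. Hence we
can fix $j\in W$ with $\Pr[E_j]\ge1/(2n)$. If $j$ has no neighbor in $W$,
the probability in the lemma is at least $\phib(1)/\lceil\log n\rceil$, and
we are done. Otherwise, for $i\in N(j)\cap W$, let
\[
 w_i=\frac{v_i+\rho v_j}{2(1-\rho)},
 \qquad\text{so that}\qquad
 w_i\perp v_j,\qquad
 \|w_i\|^2=\frac{1+\rho}{4(1-\rho)}\le\frac34.
\]
By orthogonality, $F=\max_i\ip{g}{w_i}$ is independent of
$\xi=-\ip{g}{v_j}$. On $E_j$ we have
$\ip{g}{v_i+\rho v_j}\le(1-\rho)\xi$ for each $i$, that is, $F\le\xi/2$. So
Lemma~\ref{lem:max} applies and provides $u,z=O(\sqrt{\log n})$.

Put $t_0=\lceil u\rceil+1\le\lceil\log n\rceil$, and consider the three
independent events
\[
 t=t_0,\qquad \ip{g}{v_j}\ge t_0,\qquad F\le3u/2.
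\]
If all three occur, then $j\in S$, and every $i\in N(j)\cap W$ satisfies
\[
 \ip{g}{v_i}=2(1-\rho)\ip{g}{w_i}-\rho\ip{g}{v_j}
 \le3(1-\rho)u-\rho t_0<t_0.
\]
The last step holds because
$(1+\rho)(u+1)-3(1-\rho)u=\frac32-\frac{4u+1}n>0$. Thus no such $i$ is in
$S$. By \eqref{eq:tails}, the three events occur together with probability
at least
\[
 \frac{\phib(u+2)\,\phib(z)}{\lceil\log n\rceil}
 \ge e^{-(u^2+z^2)/2-O(\sqrt{\log n})}
 \ge n^{-1/12}d^{-1/8}e^{-O(\sqrt{\log n})}.\qedhere
\]
\end{proof}

\subsection{Sparse graphs}

\begin{algorithm}[H]
\caption{Greedy coloring from Gaussian samples}\label{alg:sparse}
\small
\textbf{Input:} a 3-colorable graph $H$ of maximum degree at most $d$.
\begin{enumerate}[leftmargin=1.6em,itemsep=0pt,topsep=2pt]
\item Draw $M=\lceil n^{1/12+\eps}d^{1/8}\rceil$ independent copies
      $S_1,\dots,S_M$ of the set \eqref{eq:S}.
\item \textbf{While} some $S_c$ contains an uncolored vertex $j$ with no
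      uncolored neighbor in $S_c$, give $j$ the color $c$.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:sparse}
A 3-colorable graph of maximum degree at most $d$, where $1\le d\le n$, can
be properly colored with $\lceil n^{1/12+\eps}d^{1/8}\rceil$ colors in
polynomial time, with probability at least $1-2^{-n}$.
\end{proposition}
\begin{proof}
Algorithm~\ref{alg:sparse} never gives the same color $c$ to both ends of an
edge. Indeed, the end colored first would have had an uncolored neighbor in
$S_c$.

To see that every vertex gets a color, order the vertices as follows. Apply
Lemma~\ref{lem:extreme} to $W=V(H)$, put the resulting vertex first, remove
it from $W$, and repeat. This order is used only in the analysis, and does
not depend on the samples. Except with probability
$n(1-p)^M\le ne^{-pM}=o(1)$, every vertex lies in some $S_c$ that contains
none of its later neighbors. In that case the earliest uncolored vertex can
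always be colored, so the loop colors all of $H$.

Finite precision is harmless. There are at most $nM\le n^2$ projections, and
we sample them from the Gram matrix to additive accuracy $n^{-4}$, with
total failure probability $o(1)$. Each exact projection is standard normal,
so it falls within $n^{-4}$ of its threshold with probability at most
$n^{-4}$. Hence the sets $S_c$ are unchanged with probability $1-o(1)$. A
run therefore succeeds with probability at least $1/2$. Success is visible
from the output, and we make $n$ independent runs.
\end{proof}

\subsection{Dense graphs}

For vertices $r$ and $a$ of a graph $H$, put $L_r(a)=N(N(r)\cap N(a))$. For
distinct $s,s'\in N(r)$, put
\[
 U_r(s,s')=\{a\in N(s):|L_r(a)\cap N(s')|\ge\Psi\}.
\]
Call the triple $(r,s,s')$ \emph{forcing} if $|U_r(s,s')|\ge\Psi$.

\begin{lemma}\label{lem:force}
Given a forcing triple in a 3-colorable graph $H$, one can make
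$2k$-progress on $H$ in polynomial time.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:test} to $U=U_r(s,s')$, and to $L_r(a)\cap N(s')$ for
each $a\in U$. If no call makes progress, then none of these sets is ever
monochromatic. Take any 3-coloring, say with $r$ red. Some $a\in U$ is not
red; say it is green. Then $N(r)\cap N(a)$, which contains $s$, is entirely
blue, and so $L_r(a)$ has no blue vertex. Thus $L_r(a)\cap N(s')$ has both a
red and a green vertex, and $s'$ is blue. So $s$ and $s'$ share a color in
each 3-coloring.
\end{proof}

\begin{lemma}\label{lem:count}
Every nonempty graph $H$ with at least $\Delta|V(H)|$ edges has a forcing
triple.
\end{lemma}
\begin{proof}
Deleting vertices of degree below $\Delta$, one at a time, leaves a nonempty
subgraph, and a forcing triple of a subgraph is forcing in $H$. So we may
assume that all degrees are at least $\Delta$. Fix a vertex $r$. Form a
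bipartite graph $\Gamma$ with $N(r)$ on the left and a copy of $V(H)$ on the
right, by joining each $s\in N(r)$ to exactly $\Delta$ of its neighbors
in~$H$.

Suppose there is no forcing triple. For $\ell=0,\dots,4$ we find a nonempty
set $B_\ell$ on the left and a set $T_\ell$ on the right such that
\begin{equation}\label{eq:invariant}
 |T_\ell|\le n_\ell:=n/\lambda^\ell,
 \qquad
 |N_\Gamma(s)\cap T_\ell|\ge\Delta_\ell:=\Delta/2^\ell
 \quad\text{for all }s\in B_\ell.
\end{equation}
For $\ell=4$ this gives $\Delta/16\le n/\lambda^4$, which contradicts
\eqref{eq:scales}. We start from $B_0=N(r)$ and $T_0=V(H)$, and we will
maintain $|B_{\ell+1}|\ge|B_\ell|/\lambda^{4-\ell}$.

Let $\ell\le3$, and put $b=|B_\ell|$ and $\delta=b\Delta_\ell/(2n_\ell)$. By
\eqref{eq:scales}, the bound $|B_0|\ge\Delta$, and $4+3+2+1=10$, we have
\[
 \delta\ge\frac{81}{2^{\ell+1}}\cdot\frac b{\lambda^{4-\ell}}
 \ge\frac b{\lambda^{4-\ell}}\ge\frac\Delta{\lambda^{10}}\ge2.
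\]
The subgraph of $\Gamma$ induced by $B_\ell\cup T_\ell$ has at least
$b\Delta_\ell$ edges. Repeatedly delete from it left vertices of degree
below $\Delta_\ell/2$ and right vertices of degree below $\delta$. This
removes fewer than $b\Delta_\ell/2+n_\ell\delta=b\Delta_\ell$ edges, so a
nonempty graph $\Gamma'$ remains. For a right vertex $a$ of $\Gamma'$, let
\[
 X_a=N_{\Gamma'}(a),\qquad Y_a=N_{\Gamma'}(X_a)\subseteq L_r(a).
\]
If $|Y_a|\le n_\ell/\lambda$ for some $a$, take $B_{\ell+1}=X_a$ and
$T_{\ell+1}=Y_a$. Then \eqref{eq:invariant} holds for $\ell+1$, and
$|B_{\ell+1}|\ge\delta\ge b/\lambda^{4-\ell}$, as required.

It remains to rule out that $|Y_a|>n_\ell/\lambda$ for all $a$. Assume so,
fix a left vertex $s$ of $\Gamma'$, and let $a\in N_{\Gamma'}(s)$. The
number of edges of $\Gamma'$ between $Y_a$ and left vertices other than $s$
is at least
\[
 (\delta-1)|Y_a|\ge\frac\delta2\cdot\frac{n_\ell}\lambda
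 =\frac{b\Delta_\ell}{4\lambda}\ge32\,b\Psi.
\]
Left vertices with fewer than $\Psi$ neighbors in $Y_a$ account for at most
$b\Psi$ of these edges, and each other left vertex accounts for at most
$\Delta$. Hence at least $31b\Psi/\Delta$ vertices
$s'\in B_\ell\setminus\{s\}$ have $\Psi$ or more neighbors in $Y_a$, and
each of them satisfies $a\in U_r(s,s')$. There are at least
$\Delta_\ell/2\ge\Delta/16$ choices of $a$, and at most $b$ choices of $s'$.
By averaging, some $s'\ne s$ has $|U_r(s,s')|\ge31\Psi/16$. Then $(r,s,s')$
is forcing, a contradiction.
\end{proof}

\subsection{The full algorithm and its exponent}

\paragraph{Dense--sparse combination.}
Let $M=\lceil n^{1/12+\eps}(4\Delta)^{1/8}\rceil$ and $K=2\max\{k,M\}$.
Since $\frac1{12}+\frac18\cdot\frac{13}{18}=\frac{25}{144}$, we have
$K=O(n^{25/144+\eps})$. We can make $K$-progress on any nonempty 3-colorable
graph $H$ in polynomial time, with probability at least $1-2^{-n}$, as
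follows.

If $H$ has at least $\Delta|V(H)|$ edges, it has a forcing triple by
Lemma~\ref{lem:count}. We find one by trying all triples, and apply
Lemma~\ref{lem:force}. Otherwise at least half of the vertices have degree
at most $4\Delta$. Proposition~\ref{prop:sparse} colors the graph they
induce with $M$ colors, and the largest color class $I$ satisfies
$2M|I|\ge|V(H)|$.

\begin{algorithm}[H]
\caption{Coloring by repeated progress}\label{alg:main}
\small
\textbf{Input:} a 3-colorable graph $G$. Repeat the following pass until $G$
is empty.
\begin{enumerate}[leftmargin=1.6em,itemsep=0pt,topsep=2pt]
\item Set $H\gets G$ and $J\gets\varnothing$.
\item \textbf{While} $H$ is nonempty, make $K$-progress on $H$:
  \begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=1pt]
  \item given a set $I$, add it to $J$ and delete $I\cup N_H(I)$ from $H$;
  \item given a pair of vertices, identify them in $G$ and abandon the pass.
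  \end{enumerate}
\item Give one new color to all input vertices represented in $J$, and
      delete $J$ from $G$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Algorithm~\ref{alg:main}, $H$ is always an induced subgraph of $G$. A
pair found in step 2(b) therefore shares a color in each 3-coloring of $G$.
So the two vertices are non-adjacent, and $G$ remains 3-colorable after they
are identified.

Consider a pass that reaches step 3. The set $J$ is independent, because the
neighbors of each $I$ are deleted along with it. The input vertices
represented in $J$ are then independent too, so the coloring is proper. The
deleted sets $I\cup N_H(I)$ partition $V(G)$, so $|J|\ge|V(G)|/K$. Each new
color thus multiplies $|V(G)|$ by at most $1-1/K$, and the number of colors
is at most
\[
 K\log n+1=O(n^{25/144+\eps}\log n)=O(n^{4/23}).
\]
Every pass decreases $|V(G)|$ and makes at most $n$ progress calls. Hence
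there are at most $n^2$ calls and the running time is polynomial. The
probability that some call fails is at most $n^22^{-n}\le n^{-10}$.
\end{proof}

\begin{remark}
For $d=n^{2/3}$, Proposition~\ref{prop:sparse} gives
$\lceil n^{1/6+\eps}\rceil$ colors. If one is willing to quote the dense
algorithm of~\cite{KTY}, it therefore also gives a short proof of the
exponent $1/6+\eps$ of~\cite{DKYY}. We do not recover their exponent
$0.1537$.
\end{remark}

\section{Conclusion}

The bound $O(n^{4/23})$ rests on two facts. In a sparse graph, a vertex that
is often the global extreme of the Gaussian projection is also often
isolated by threshold rounding. In a dense graph, either a forcing triple
exists or a second neighborhood shrinks by a factor $\lambda$, and it cannot
shrink four times. We do not know whether the choice of an extreme vertex
can also shorten the proof of the stronger bound in~\cite{DKYY}.

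\begin{thebibliography}{DKYY26}
\small

\bibitem[Ana26]{Anand}
E.~Anand. Coloring 3-colorable graphs with $O(n^{4/23})$ colors via a
Gaussian-cover recursion. arXiv:2610.01071, 2026.

\bibitem[ACC06]{ACC}
S.~Arora, E.~Chlamt\'a\v c, and M.~Charikar. New approximation guarantee for
chromatic number. In \emph{Proc.\ STOC}, pages 215--224, 2006.

\bibitem[BHL26]{BHL}
N.~Bansal, N.~Huang, and E.~Lee. Improved SDP-based algorithm for coloring
3-colorable graphs. arXiv:2602.05904, 2026.

\bibitem[Blu94]{Blum}
A.~Blum. New approximation algorithms for graph coloring. \emph{J.~ACM},
41(3):470--516, 1994.

\bibitem[BK97]{BK}
A.~Blum and D.~Karger. An $\widetilde O(n^{3/14})$-coloring algorithm for
3-colorable graphs. \emph{Inform.\ Process.\ Lett.}, 61(1):49--53, 1997.

\bibitem[BKO19]{BKO}
J.~Bul\'in, A.~Krokhin, and J.~Opr\v sal. Algebraic approach to promise
constraint satisfaction. In \emph{Proc.\ STOC}, 2019.

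\bibitem[Chl07]{Chl}
E.~Chlamt\'a\v c. Approximation algorithms using hierarchies of semidefinite
programming relaxations. In \emph{Proc.\ FOCS}, pages 691--701, 2007.

\bibitem[DKYY26]{DKYY}
K.~Deguchi, K.~Kawarabayashi, H.~Yoneda, and M.~Yoneda. An
$O(n^{0.1537})$-coloring algorithm for 3-colorable graphs.
arXiv:2610.35859, 2026.

\bibitem[Ehr83]{Ehrhard}
A.~Ehrhard. Sym\'etrisation dans l'espace de Gauss. \emph{Math.\ Scand.},
53:281--301, 1983.

\bibitem[GLS88]{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms
and Combinatorial Optimization}. Springer, 1988.

\bibitem[KMS98]{KMS}
D.~Karger, R.~Motwani, and M.~Sudan. Approximate graph coloring by
semidefinite programming. \emph{J.~ACM}, 45(2):246--265, 1998.

\bibitem[KT12]{KT12}
K.~Kawarabayashi and M.~Thorup. Combinatorial coloring of 3-colorable
graphs. In \emph{Proc.\ FOCS}, 2012. arXiv:1205.1254.

\bibitem[KT17]{KT17}
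K.~Kawarabayashi and M.~Thorup. Coloring 3-colorable graphs with less than
$n^{1/5}$ colors. \emph{J.~ACM}, 64(1), 2017.

\bibitem[KTY24]{KTY}
K.~Kawarabayashi, M.~Thorup, and H.~Yoneda. Better coloring of 3-colorable
graphs. In \emph{Proc.\ STOC}, pages 331--339, 2024.

\bibitem[MM26]{MM}
K.~Makarychev and Y.~Makarychev. Sharper Gaussian covers in the
Bansal--Huang--Lee coloring framework. arXiv:2609.40136, 2026.

\bibitem[NT26]{NT}
I.~Narang and Y.~Tang. Improved SDP coloring of 3-colorable graphs from
recursive Gaussian certificates. arXiv:2609.33684, 2026.

\bibitem[Ope26]{OpenAI}
OpenAI. Hardness of finding large independent sets in three-colorable
graphs. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem[PV18]{PV}
G.~Paouris and P.~Valettas. A Gaussian small deviation inequality for convex
functions. \emph{Ann.\ Probab.}, 46(3):1441--1454, 2018.

\bibitem[Wig83]{Wigderson}
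A.~Wigderson. Improving the performance guarantee for approximate graph
coloring. \emph{J.~ACM}, 30(4):729--735, 1983.

\end{thebibliography}

\end{document}
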